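\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Filt}{Fil}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SynSp}{\mathrm{SynSp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\ev}{\mathrm{ev}}
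\newcommand{\op}{\mathrm{op}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\unit}{\mathbf{1}}

\title{The Synthetic Integer-Valued Polynomials without Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenlund and Moulinos lifted the degree filtration on the integer-valued polynomials to a bicommutative bialgebra in synthetic spectra. We give a short, self-contained proof of their theorem. The even filtration on chains on the circle is computed from its definition, using one cofiber sequence. The base change to $\bZ$ is then recognized by counting ranks. The proof uses neither flat descent nor $\MU$, and no Witt vectors, affine stacks or Cartier duality.
\end{abstract}

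\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and Aim}

Let $\Int(\bZ)\subset\bQ[x]$ be the ring of polynomials that send integers to integers. It is a bialgebra with $x$ primitive, and it is filtered by degree. Its spectrum is the Hilbert additive group scheme. To\"en showed that $\Int(\bZ)\simeq\bZ\otimes_{\bZ^{S^1}}\bZ$ \cite[Corollaire 3.5]{Toe20}, and the degree filtration gives rise to the filtered circle of Moulinos--Robalo--To\"en \cite{MRT22}; see also \cite{Rak20}. Hedenlund and Moulinos \cite{HM24} lifted this filtered bialgebra to synthetic spectra, that is, to modules over the even filtration \cite{HRW22} of the sphere.

Their proof has two halves. The first shows that the even filtration on $\bS[S^1]$ is a dualizable bialgebra. It uses evenly faithfully flat descent along $k[S^1]\to k$ and $\bS\to\MU$, a cobar computation, and a bicosimplicial K\"unneth argument \cite[\S2]{HM24}. The same bialgebra was constructed by Antieau and Riggenbach, following a suggestion of Raksit and also by means of descent \cite[\S2.2]{AR24}. The second half identifies a filtered bar construction with $\Int(\bZ)$. For this, the filtered circle is shown to be an affine stack, by way of a Witt vector model, Cartier duality, and the vanishing of a $\lim^1$ of fpqc sheaves \cite[\S5]{HM24}. A Koszul dual description of the filtered circle, starting from the $(u-1)$-adic filtration on $\bZ[u^{\pm1}]$, is given in \cite[Proposition 8.3]{Ant25}.

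Our aim is to replace both halves by direct arguments. Apart from standard facts about $\infty$-categories, the inputs are the definition of the even filtration, the cell structure of $S^\infty$, and Pascal's rule.

\subsection*{Main Results}

For an $\bE_\infty$-ring $A$, let $\cE_A$ be the $\infty$-category of $\bE_\infty$-$A$-algebras whose odd homotopy groups vanish. The even filtration is the filtered $\bE_\infty$-ring
\[
F(A)=\fil^*_{\ev}(A)=\lim_{C\in\cE_A}\tau_{\geq 2*}C\,.
\]
Put $\bS^{\syn}=F(\bS)$, $\bZ^{\syn}=F(\bZ)$, $\bT_{\syn}=F(\bS[S^1])$ and $\SynSp=\Mod_{\bS^{\syn}}(\Filt(\Sp))$. Let $\bT^\vee_{\syn}$ be the $\bS^{\syn}$-linear dual of $\bT_{\syn}$. We prove the main theorem of \cite{HM24}, including the assertions needed to state it.

\begin{maintheorem}[Hedenlund--Moulinos]
The bialgebra structure on $\bS[S^1]$ makes $\bT_{\syn}$ a dualizable bicommutative bialgebra in $\SynSp$. Hence
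\[
\bS^{\syn}_{\Int(\bZ)}=\bS^{\syn}\otimes_{\bT^\vee_{\syn}}\bS^{\syn}
\]
is a bicommutative bialgebra in $\SynSp$. There is an equivalence
\[
\bS^{\syn}_{\Int(\bZ)}\otimes_{\bS^{\syn}}\bZ^{\syn}\simeq\fil^*_{\deg}\Int(\bZ)
\]
of bicommutative bialgebras in $\Mod_{\bZ^{\syn}}(\Filt(\Sp))$.
\end{maintheorem}

In geometric terms, the synthetic Hilbert additive group scheme exists and base-changes to the filtered one. We do not revisit the later results of \cite{HM24} on its deloopings. The proof rests on two observations.

\subsubsection*{An adjunction replaces descent}
The cofiber sequence $\bS[S^1]\to\bS\to S^2$ stays exact on homotopy groups after base change to any even $\bS[S^1]$-algebra. Moreover, base change along $\bS[S^1]\to\bS$ is a left adjoint between categories of even algebras, so it does not alter limits. These facts lead to a computation of $F(A[S^1])$ for every $\bE_\infty$-ring $A$ (Proposition~\ref{prop:free}).

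\subsubsection*{The ring determines the filtration and the coproduct}
A filtered bialgebra with underlying ring $\Int(\bZ)$ and graded pieces $\bZ$ in weights $0,-1,-2,\dots$ must be the standard one (Lemma~\ref{lem:rigid}). We therefore never have to construct a comparison map that respects filtrations or coproducts.

\subsection*{Terminology and Notation}

\begin{itemize}
\item Filtered objects are functors on $\bZ^{\op}$, with the Day convolution. We write $\gr^nX=X^n/X^{n+1}$ and $X(k)^n=X^{n-k}$, and $X[k]$ is the $k$-fold suspension. The underlying object is $\colim X$. The functor $\colim$ is symmetric monoidal and preserves colimits.
\item $L_k\bZ$ is $\bZ$ in filtration degrees $\leq k$ and zero above. Thus $\bZ^{\syn}=L_0\bZ$, and its modules form $\Filt(\Mod_\bZ)$.
\item $\fil^{-n}_{\deg}\Int(\bZ)=\Int(\bZ)_{\leq n}$ is the group of polynomials of degree at most $n$. It has the basis $\binom x0,\dots,\binom xn$, and is zero for $n<0$.
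\item \emph{Bialgebra} always means bicommutative bialgebra.
\item Limits over $\cE_A$ are formed in a larger universe. The object $F(A)$ is nevertheless small \cite[\S2.1]{HRW22}.
\end{itemize}

\section{Bialgebras and the Even Filtration}

This section is formal. In \S\ref{sec:bialg} we recall how bialgebra structures are transported, and in \S\ref{sec:limits} we rearrange the limit defining $F$ in two ways.

\subsection{Bialgebras}\label{sec:bialg}

Let $\cC$ be a presentably symmetric monoidal $\infty$-category. A bialgebra in $\cC$ is an $\bE_\infty$-coalgebra in $\CAlg(\cC)$. Equivalently, it is a functor $H_\bullet:\mathrm{Fin}_*^{\op}\to\CAlg(\cC)$ whose Segal maps $H_1^{\otimes n}\to H_n$ are equivalences for all $n\geq0$. For $\bS[S^1]$ this functor is $\langle n\rangle\mapsto\bS[(S^1)^n]$.

We use two standard constructions. First, the dual of a dualizable bialgebra is a bialgebra, with algebra and coalgebra structures exchanged; see \cite[\S\S2.2--2.3]{Rak20}. Second, the pushout $\unit\otimes_D\unit$ along the counit of a bialgebra $D$ is a bialgebra, because colimits of coalgebras are computed on underlying objects. Both constructions commute with colimit-preserving symmetric monoidal functors.

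\subsection{Two properties of the defining limit}\label{sec:limits}

The functor $\tau_{\geq2*}$ is lax symmetric monoidal. Hence for an $A$-module $M$, the limit $\lim_{C\in\cE_A}\tau_{\geq2*}(C\otimes_AM)$ is an $F(A)$-module. If $R$ is even, then $R$ is initial in $\cE_R$ and $F(R)=\tau_{\geq2*}R$. If $A$ is connective, the maps $A\to\tau_{\geq0}C$ give a natural map of $\bE_\infty$-rings $\iota:A\to F^0(A)$.

\begin{lemma}\label{lem:adjoint}
Let $A\to B$ be a map of $\bE_\infty$-rings such that $C\otimes_AB$ is even for all $C\in\cE_A$. Then the natural map of $F(A)$-algebras
\[
F(B)\longrightarrow\lim_{C\in\cE_A}\tau_{\geq2*}(C\otimes_AB)
\]
is an equivalence.
\end{lemma}

\begin{proof}
The map is restriction along the functor $-\otimes_AB:\cE_A\to\cE_B$, which is left adjoint to the forgetful functor. So for each $C'\in\cE_B$, the $\infty$-category of pairs $(C,\,C\otimes_AB\to C')$ has a terminal object. By the dual of \cite[Theorem 4.1.3.1]{Lur09}, restriction along such a functor does not change limits.
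\end{proof}

\begin{lemma}\label{lem:fubini}
For all $\bE_\infty$-rings $A$ and $B$, the natural map $F(A\otimes B)\to\lim_{R\in\cE_A}F(R\otimes B)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $h_A$ be the functor $\Map_{\CAlg}(A,-)$ on $\cE_\bS$. It is the colimit of the corepresentable functors mapping to it, that is, $h_A\simeq\colim_{R\in\cE_A^{\op}}h_R$. The Yoneda lemma then gives, naturally in $A$,
\[
F^n(A)\simeq\map_{\Fun(\cE_\bS,\Sp)}(\Sigma^\infty_+h_A,\tau_{\geq2n})\,.
\]
Since $h_{A\otimes B}\simeq h_A\times h_B$ and $-\times h_B$ preserves colimits, we have $h_{A\otimes B}\simeq\colim_R h_{R\otimes B}$. Now apply $\map(\Sigma^\infty_+(-),\tau_{\geq2n})$.
\end{proof}

\section{Synthetic Chains on the Circle}

We now construct the bialgebra $\bT_{\syn}$. The topological input is isolated in \S\ref{sec:cells}, and the even filtration is computed in \S\ref{sec:free}.

\subsection{The cofiber of the augmentation}\label{sec:cells}

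Write $\Lambda=\bS[S^1]$, and let
\begin{equation}\label{eq:cofiber}
\Lambda\longrightarrow\bS\longrightarrow Q
\end{equation}
be the cofiber sequence of $\Lambda$-modules that starts with the augmentation. The filtration $S^1\subset S^3\subset\cdots$ of $S^\infty\simeq *$ is a free $S^1$-CW structure. It builds the $\Lambda$-module $\bS$ from one free cell in each dimension $0,2,4,\dots$, and $Q$ from one free cell in each dimension $2,4,\dots$.

As a spectrum, $Q$ is a $2$-sphere, generated by the class $q\in\pi_2Q$ of its bottom cell. The unit of $\Lambda$ splits \eqref{eq:cofiber} as a sequence of spectra. So $\Lambda$ is a free $\bS$-module on $1$ and $s=\partial q\in\pi_1\Lambda$.

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item If $C\in\cE_\Lambda$, then $C\otimes_\Lambda\bS$ and $C\otimes_\Lambda Q$ are even.
\item If $R$ is an even $\bE_\infty$-ring, there is an equivalence of $R[S^1]$-modules $R\otimes Q\simeq R[2]$ sending $q$ to $1$. Here $R[S^1]$ acts on $R$ through the augmentation.
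\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both spectra are built from even suspensions of $C$ by extensions and a sequential colimit.

(2) The $\Lambda$-linear map $\Lambda[2]\to R[2]$ given by $1$ extends over the remaining cells of $Q$, since the obstructions lie in odd homotopy groups of $R$. The induced $R[S^1]$-linear map $R\otimes Q\to R[2]$ sends an $R$-module basis to an $R$-module basis.
\end{proof}

\subsection{The even filtration of a circle group ring}\label{sec:free}

\begin{proposition}\label{prop:free}
There is a class $d\in\pi_1F^1(\Lambda)$ lifting $\iota(s)\in\pi_1F^0(\Lambda)$ such that, for every $\bE_\infty$-ring $A$, the $F(A)$-linear map
\[
\phi_A=(1,d):F(A)\oplus F(A)[1](1)\longrightarrow F(A[S^1])
\]
is an equivalence.
\end{proposition}

\begin{proof}
For $C\in\cE_{A[S^1]}$, tensoring \eqref{eq:cofiber} with $C$ gives a cofiber sequence
\begin{equation}\label{eq:C}
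C\longrightarrow C\otimes_\Lambda\bS\longrightarrow C\otimes_\Lambda Q\,.
\end{equation}
Its terms are even by Lemma~\ref{lem:cells}(1). So it is short exact on homotopy groups, and it remains a cofiber sequence after applying $\tau_{\geq2*}$. Take the limit over $C$. Since $C\otimes_\Lambda\bS=C\otimes_{A[S^1]}A$, Lemma~\ref{lem:adjoint} identifies the middle term with $F(A)$. We obtain a cofiber sequence of $F(A[S^1])$-modules, natural in $A$:
\begin{equation}\label{eq:key}
F(A[S^1])\overset{\varepsilon}\longrightarrow F(A)\longrightarrow G(A)\,,
\qquad
G(A)=\lim_{C\in\cE_{A[S^1]}}\tau_{\geq2*}(C\otimes_\Lambda Q)\,.
\end{equation}
The map $\varepsilon$ is induced by the augmentation, so the unit $F(A)\to F(A[S^1])$ is a section of it.

\emph{The class $d$.} The sequence \eqref{eq:cofiber} maps to \eqref{eq:C}, naturally in $C$. As $Q$ is $2$-connective, the maps $Q\to\tau_{\geq2}(C\otimes_\Lambda Q)$ send $q$ to a class $q_A\in\pi_2G^1(A)$, which is the image of $q_\bS$. Set $d=\partial q_\bS$. The terms of \eqref{eq:cofiber} are connective, so \eqref{eq:cofiber} maps to the filtration degree zero part of \eqref{eq:key}. Comparing boundary maps shows that $d$ lifts $\iota(s)$.

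\emph{Even rings.} Let $A=R$ be even. We have $C\otimes_\Lambda Q=C\otimes_{R[S^1]}(R\otimes Q)$ and $\tau_{\geq2*}(X[2])=(\tau_{\geq2*}X)[2](1)$. Lemmas~\ref{lem:cells}(2) and~\ref{lem:adjoint} therefore give $F(R)$-linear equivalences
\[
G(R)\simeq\lim_{C\in\cE_{R[S^1]}}\tau_{\geq2*}\bigl((C\otimes_{R[S^1]}R)[2]\bigr)\simeq F(R)[2](1)\,,
\]
which send $q_R$ to $1$. So the fiber of $\varepsilon$ is a free $F(R)$-module on $\partial q_R$, the image of $d$. Since the unit splits $\varepsilon$, the map $\phi_R$ is an equivalence.

\emph{General rings.} By definition, $\phi_A$ is the composite
\begin{equation}\label{eq:phi}
F(A)\otimes_{\bS^{\syn}}\bigl(\bS^{\syn}\oplus\bS^{\syn}[1](1)\bigr)
\xrightarrow{\ 1\otimes\phi_\bS\ }
F(A)\otimes_{\bS^{\syn}}F(\Lambda)\longrightarrow F(A\otimes\Lambda)\,,
\end{equation}
so it is natural in $A$. Its source is the limit of its values on $\cE_A$ by the definition of $F$. The same holds for its target by Lemma~\ref{lem:fubini}. Thus $\phi_A=\lim_{R\in\cE_A}\phi_R$ is an equivalence.
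\end{proof}

\begin{corollary}\label{cor:bialg}
The functor $\langle n\rangle\mapsto F(\bS[(S^1)^n])$ makes $\bT_{\syn}$ a bialgebra in $\SynSp$. As a module, $\bT_{\syn}$ is free on $1$ and $d$, hence dualizable, and the fiber of its counit is $\bS^{\syn}[1](1)$.
\end{corollary}

\begin{proof}
The statements about the module are the case $A=\bS$ of Proposition~\ref{prop:free}. Since $\phi_\bS$ and $\phi_A$ are equivalences, so is the second map in \eqref{eq:phi}, for every $A$. Taking $A=\Lambda^{\otimes(n-1)}$ shows by induction that the Segal maps $F(\Lambda)^{\otimes n}\to F(\Lambda^{\otimes n})$ are equivalences.
\end{proof}

\begin{rmk}
Corollary~\ref{cor:bialg} is due to \cite[\S2]{HM24} and \cite[\S2.2]{AR24}. The limit $G(A)$ is an instance of the even filtration of a module from \cite[Appendix A]{HRW22}. Computing even filtrations from resolutions by modules, and comparing them under restriction of scalars, are ideas found in Pstr\k{a}gowski's work \cite[\S\S5--6]{Pst23}. Lemma~\ref{lem:cells} is the classical Thom isomorphism argument.
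\end{rmk}

\section{The Degree Filtration as a Bar Construction}

This section takes place over $\bZ$. In \S\ref{sec:ring} we compute the bar construction on $\bZ^{S^1}$ as a ring. In \S\ref{sec:rigid} we show that the ring structure forces the rest.

\subsection{The underlying ring}\label{sec:ring}

We regard $\bZ^{S^1}$ as augmented by evaluation at the base point.

\begin{lemma}[To\"en]\label{lem:ring}
There is an equivalence of $\bE_\infty$-$\bZ$-algebras $\bZ\otimes_{\bZ^{S^1}}\bZ\simeq\Int(\bZ)$.
\end{lemma}

\begin{proof}
A local system of $\bZ$-modules on $S^1$ is a $\bZ$-module $M$ with an automorphism $\sigma$. Its sections are $\Gamma(M)=\fib(\sigma-1)$. The functor $\Gamma$ is lax symmetric monoidal, preserves colimits, and sends the trivial system $\bZ$ to $\bZ^{S^1}$. Restriction to the base point is a lax symmetric monoidal transformation $\Gamma(M)\to M$. It induces a natural map
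\[
\theta_M:\bZ\otimes_{\bZ^{S^1}}\Gamma(M)\longrightarrow M\,,
\]
which is a map of $\bE_\infty$-algebras when $M$ is a local system of such. It is an equivalence for the trivial system $\bZ$, hence for every system built from that one by extensions and colimits.

Take $M=\Int(\bZ)$ with $(\sigma f)(x)=f(x+1)$. Pascal's rule says that $(\sigma-1)\binom xn=\binom x{n-1}$ for $n\geq1$. This has two consequences. First, each quotient $\Int(\bZ)_{\leq n}/\Int(\bZ)_{\leq n-1}$ is the trivial system $\bZ$, so $\theta_M$ is an equivalence. Second, $\sigma-1$ is surjective with kernel the constants, so the composite
\[
\Gamma(M)\longrightarrow M\xrightarrow{\ f\mapsto f(0)\ }\bZ
\]
is an equivalence. This composite is a map of $\bZ^{S^1}$-algebras, where $\bZ^{S^1}$ acts on $M$ and $\bZ$ through the augmentation. Hence $\bZ\otimes_{\bZ^{S^1}}\bZ\simeq\bZ\otimes_{\bZ^{S^1}}\Gamma(M)\simeq\Int(\bZ)$.
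\end{proof}

\begin{rmk}
To\"en deduces this from the affineness of a classifying stack, and then interprets it in terms of unipotent local systems \cite[\S3]{Toe20}. We have started from that interpretation instead. The argument for $\theta_M$ is the usual proof of Eilenberg--Moore convergence for nilpotent actions, as in \cite{Dwy74}.
\end{rmk}

\subsection{Rigidity of the degree filtration}\label{sec:rigid}

\begin{lemma}\label{lem:rigid}
Let $B$ be a bialgebra in $\Filt(\Mod_\bZ)$. Suppose that $B^m\simeq0$ for $m>0$, that $\gr^{-n}B\simeq\bZ$ for all $n\geq0$, and that $\colim B\simeq\Int(\bZ)$ as rings. Then $B\simeq\fil^*_{\deg}\Int(\bZ)$ as bialgebras.
\end{lemma}

\begin{proof}
\emph{Reduction to ordinary algebra.} Write $B_n=B^{-n}$. By induction, $B_n$ is a free abelian group of rank $n+1$, and $B_n\to B_{n+1}$ is injective with cokernel $\bZ$. So the filtered module $B$ is $\bigoplus_{n\geq0}L_{-n}\bZ$, as is $\fil^*_{\deg}\Int(\bZ)$.

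Direct sums of objects $L_k\bZ$ are closed under tensor products. For such a sum $X$, the space $\Map(L_k\bZ,X)=X^k$ is a subgroup of $\colim X$. These sums therefore form an ordinary symmetric monoidal category, whose morphisms are the filtration-preserving homomorphisms of underlying groups. We may thus regard $B$ as the ring $\Int(\bZ)$, equipped with an exhaustive multiplicative filtration by subgroups $B_n$, and with a compatible coproduct $\Delta$ and counit $\varepsilon$.

\emph{The filtration.} Each $\Int(\bZ)/B_n$ is torsion-free, so $B_n=\Int(\bZ)\cap\bQ B_n$ inside $\bQ[x]$. Since $B_1$ has rank two, it contains a nonconstant polynomial $y$. The $n+1$ elements $1,y,\dots,y^n$ of $B_n$ are linearly independent, so they form a basis of $\bQ B_n$. Taking the union over $n$ gives $\bQ[y]=\bQ[x]$, so $y$ has degree one. Hence $\bQ B_n$ is the space of polynomials of degree at most $n$, and $B_n=\Int(\bZ)_{\leq n}$.

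\emph{The coproduct.} Translation by an integer is an automorphism of this filtered ring, so we may assume that $\varepsilon(x)=0$. Since $\Delta$ preserves the filtration and $B_1=\bZ\oplus\bZ x$, we have
\[
\Delta(x)=a(1\otimes1)+b(x\otimes1)+c(1\otimes x)
\]
for some integers $a,b,c$. The counit identities give $a=0$ and $b=c=1$. Finally, a ring map from $\Int(\bZ)$ to a torsion-free ring is determined by the image of $x$. So $\Delta$ and $\varepsilon$ are the standard maps.
\end{proof}

\begin{proposition}\label{prop:bar}
Let $D$ be a bialgebra in $\Filt(\Mod_\bZ)$. Suppose that the cofiber $\overline D$ of its unit is $\bZ^{\syn}[-1](-1)$, and that $\colim D\simeq\bZ^{S^1}$ as augmented $\bE_\infty$-$\bZ$-algebras. Then
\[
\bZ^{\syn}\otimes_D\bZ^{\syn}\simeq\fil^*_{\deg}\Int(\bZ)
\]
as bialgebras.
\end{proposition}

\begin{proof}
The bialgebra $B=\bZ^{\syn}\otimes_D\bZ^{\syn}$ is the realization of the simplicial bar construction $D^{\otimes\bullet}$, whose degeneracies insert units. It is therefore the colimit of a sequence of skeleta with successive cofibers
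\[
\overline D^{\otimes n}[n]\simeq L_{-n}\bZ\,,\qquad n\geq0\,.
\]
So $B^m\simeq0$ for $m>0$, and $\gr^{-n}B\simeq\bZ$ for $n\geq0$. By Lemma~\ref{lem:ring}, we also have $\colim B\simeq\bZ\otimes_{\bZ^{S^1}}\bZ\simeq\Int(\bZ)$ as rings. Lemma~\ref{lem:rigid} now applies.
\end{proof}

\begin{rmk}
For $D=\tau_{\geq*}\bZ^{S^1}$, this is the bar description of the degree filtration in \cite[\S5.4]{HM24}. Lemma~\ref{lem:rigid} is an elementary counterpart, on the Cartier dual side, of the uniqueness theorem for filtered formal groups \cite[Theorem 1.4]{Mou24} used in \cite{HM24}.
\end{rmk}

\section{The Synthetic Integer-Valued Polynomials}

It remains to check that the base change of $\bT^\vee_{\syn}$ satisfies the hypotheses of Proposition~\ref{prop:bar}.

\begin{proof}[Proof of the Theorem]
By Corollary~\ref{cor:bialg} and \S\ref{sec:bialg}, the objects $\bT_{\syn}$, $\bT^\vee_{\syn}$ and $\bS^{\syn}_{\Int(\bZ)}$ are bialgebras, and the first two are dualizable. Put $E=\bT_{\syn}\otimes_{\bS^{\syn}}\bZ^{\syn}$, and let $D$ be its $\bZ^{\syn}$-linear dual. Base change is symmetric monoidal and preserves colimits, so
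\[
\bS^{\syn}_{\Int(\bZ)}\otimes_{\bS^{\syn}}\bZ^{\syn}\simeq\bZ^{\syn}\otimes_D\bZ^{\syn}
\]
as bialgebras.

The unit of $D$ is dual to the counit of $E$, whose fiber is $\bZ^{\syn}[1](1)$ by Corollary~\ref{cor:bialg}. Hence $\overline D\simeq\bZ^{\syn}[-1](-1)$.

The map $\iota$ gives maps of $\bE_\infty$-rings
\[
\bS[(S^1)^n]\longrightarrow\colim\bigl(F(\bS[(S^1)^n])\otimes_{\bS^{\syn}}\bZ^{\syn}\bigr)\,,
\]
natural in $\langle n\rangle$. Their $\bZ$-linear extensions form a map of bialgebras $\bZ[S^1]\to\colim E$. By Proposition~\ref{prop:free}, this map sends the basis $1,s$ to the basis $1,d$, so it is an equivalence. Dualizing gives $\colim D\simeq\bZ^{S^1}$ as augmented $\bE_\infty$-$\bZ$-algebras.

Proposition~\ref{prop:bar} now identifies $\bZ^{\syn}\otimes_D\bZ^{\syn}$ with $\fil^*_{\deg}\Int(\bZ)$ as a bialgebra.
\end{proof}

\end{document}
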